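# A short proof of global existence for generalized rotational hypersurfaces with prescribed mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenmotsu and Nagasawa proved that the generating curve of an $O(n-1)$- or $O(l+1)\times O(m+1)$-invariant hypersurface of $\mathbb R^n$ exists globally when its mean curvature is a prescribed continuous function of arc length. We give a short, self-contained proof that treats both symmetry types, the axes and the origin at once. The main step applies the arithmetic–geometric mean inequality to a flux in a rotating direction. The proof also gives uniqueness and $C^2$ regularity, and it covers Nagasawa's extension to the remaining symmetry types.

## 1. Introduction

### The problem

Let $\gamma=(x,y)$ be a plane curve parametrized by arc length, with $\gamma'=(\cos\theta,\sin\theta)$. For $l,m\ge1$ and $n=l+m+2$, the hypersurface $\{(x(s)S^l,\,y(s)S^m)\}\subset\mathbb R^n$ has mean curvature $H(s)$ when

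$$
\theta'=m\,\frac{\cos\theta}{y}-l\,\frac{\sin\theta}{x}-(n-1)H(s).\tag{1}
$$

The rotational hypersurface $\{(x(s),\,y(s)S^{n-2})\}$ gives the same equation with $m=n-2$ and the $l$-term omitted.

The main theorem of Kenmotsu and Nagasawa [KN, Theorems 2.1 and 4.1] says that, in both cases and for every continuous $H:\mathbb R\to\mathbb R$, any initial point off the singular axes and any initial direction give a solution curve on all of $\mathbb R$. The difficulty is that the curve may reach an axis or the origin in finite time, and must then be continued.

### Previous results

Constant $H$ was studied by Delaunay for $n=3$, and by Hsiang and Yu [HY] and Hsiang [H] in higher dimensions. Kenmotsu [K] solved the case $n=3$ explicitly for continuous $H$. Dorfmeister and Kenmotsu [DK] treated rotational hypersurfaces with analytic $H$. After [KN], Nagasawa [N] extended the theorem and its method to all five of Hsiang's types of generalized rotational hypersurfaces. For constant $H$, Alencar, Garcia and Silva Neto [AGS] classified the solutions of (1) that reach the origin, using a blow-up, a phase portrait and invariant manifold theory.

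For continuous $H$ in all dimensions, the only earlier proofs I know are those of [KN] and [N].

### Statement

The following notation removes the case distinctions. Fix nonzero, pairwise nonparallel vectors $a_1,\dots,a_d\in\mathbb R^2$, with $d\ge1$, and real numbers $m_j\ge1$. Put

$$
W(z)=\prod_j|a_j\cdot z|^{m_j},\qquad S=\{W=0\}.
$$

The components of $\mathbb R^2\setminus S$ are open sectors, called *chambers*. Write $T(\theta)=(\cos\theta,\sin\theta)$ and $N(\theta)=(-\sin\theta,\cos\theta)$, and consider

$$
\gamma'=T(\theta),\qquad \theta'=N(\theta)\cdot\nabla\log W(\gamma)-h(s).\tag{2}
$$

With $h=(n-1)H$, the weights $W=|x|^l|y|^m$ and $W=|y|^{n-2}$ give the two cases of (1). The equations of all five types have the form (2); see [N, §1].

A *solution* is a $C^1$ unit-speed curve that satisfies (2) whenever $\gamma(s)\notin S$.

**Theorem.** *Let $h:\mathbb R\to\mathbb R$ be continuous. Prescribe a point $\gamma(s_0)\notin S$ and a unit vector $\gamma'(s_0)$.*

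**(a)** *There is exactly one solution $\gamma:\mathbb R\to\mathbb R^2$ with these data. It is of class $C^2$, and it meets $S$ only finitely often in each bounded time interval.*

**(b)** *There is exactly one continuous curve on $\mathbb R$ with these data that stays in the closure of the initial chamber, meets $S$ only finitely often in each bounded time interval, and satisfies (2) at all other times.*

Part (a) contains Theorems 2.1 and 4.1 of [KN] and Theorem 1.1 of [N]. As in [KN, Remark 2.2], the solution passes through $S$, and the generating curve is obtained by reflecting it back. Contact with $S$ cannot be excluded, as the round sphere shows. Part (b) covers the other usual convention [H], in which the curve returns into its chamber with a cusp.

### What is new

The existence statement for hypersurfaces is due to the authors above. The contribution here is the proof, chiefly Lemma 1. It compares with the arXiv version of [KN] as follows.

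| Step | In [KN] | Here |
|---|---|---|
| The tangent has a limit at $S$ | Propositions 2.1, 4.1 and 4.3, using Lemmas 4.1–4.6 | One differential inequality |
| The curve continues past $S$ | Three contraction arguments (Propositions 2.2, 4.2 and 4.4) | One contraction, requiring only a linearization |
| The continuation reaches all of $\mathbb R$ | Referred to the proof in [DK] | The same differential inequality |

The ingredients have precedents. Flux identities are used in [DK, KN], and the rotating direction below is the integrating factor of [K]. The inequality in (3) expresses the concavity of $W^{1/k}$, which Cabré, Ros-Oton and Serra [CRS] use for weighted isoperimetric inequalities. Lemma 2 is the classical treatment of a regular singular point. For (1) at the origin, its $2\times2$ matrix appears, up to a factor, in [AGS]. No result of these papers is used in the proof.

## 2. Reaching the singular set

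For $p\in S$, let $W_p$ be the product of those factors of $W$ that vanish at $p$. Then $W_p$ is even and homogeneous, and $W_p(p+z)=W_p(z)$. The product $W/W_p$ of the other factors is smooth and positive near $p$.

If $p$ lies on the boundary of a chamber $\Omega$, let $\Omega_p$ be the chamber of $W_p$ that contains $\Omega$. Fix a vector $e(p,\Omega)$ that **maximizes $W_p$ among the unit vectors of $\Omega_p$**. It exists because $W_p$ is positive in $\Omega_p$ and vanishes on its boundary.

If only one line of $S$ passes through $p$, this vector is the inner normal. For $W=|x|^l|y|^m$ at the vertex of the first quadrant, it is $(\sqrt l,\sqrt m)/\sqrt{l+m}$.

**Lemma 1.** *Let $h$ be bounded and continuous on $(0,L)$. Let $\gamma:(0,L)\to\Omega$ solve (2) in a chamber $\Omega$, with $\gamma(0+)=p\in S$.*

1. *If also $\gamma(L-)\in S$, then $\int_0^L|h|$ is at least the opening angle of $\Omega$.*
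2. *In any case, $\gamma'(s)\to e(p,\Omega)$ as $s\downarrow0$.*

**Proof.** Let $\varphi$ be a primitive of $-h$, and put

$$
v=T(\varphi),\qquad P=W(\gamma)\,\gamma'\cdot v=W(\gamma)\cos(\theta-\varphi).
$$

By (2), $W(\gamma)(\theta-\varphi)'=\nabla W(\gamma)\cdot N(\theta)$. Hence

$$
P'=\nabla W(\gamma)\cdot\big[\cos(\theta-\varphi)\,T(\theta)-\sin(\theta-\varphi)\,N(\theta)\big]=\nabla W(\gamma)\cdot v .
$$

Let $k=\sum m_j\ge1$ be the degree of $W$. Whenever $v\in\Omega$, all the ratios $(a_j\cdot v)/(a_j\cdot\gamma)$ are positive. The arithmetic–geometric mean inequality with weights $m_j/k$ then gives

$$
P'=W(\gamma)\sum_j m_j\frac{a_j\cdot v}{a_j\cdot\gamma}\ \ge\ k\,W(\gamma)^{1-1/k}\,W(v)^{1/k}>0.\tag{3}
$$

*Part 1.* If $\int_0^L|h|$ is smaller than the angle of $\Omega$, we can choose the constant in $\varphi$ so that $v\in\Omega$ on all of $(0,L)$. Then $P$ is strictly increasing. This is impossible, because $|P|\le W(\gamma)$ tends to $0$ at both ends.

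*Part 2.* For small $s$, the curve $\gamma-p$ solves (2) with $W_p$ in place of $W$, and with the bounded continuous function

$$
h-N(\theta)\cdot\nabla\log(W/W_p)(\gamma)
$$

in place of $h$. So we may assume that $p=0$, $W=W_p$ and $\Omega=\Omega_p$.

Write $e=e(p,\Omega)$, and choose $\varphi$ so that $v(0+)=e$. For small $s$ we have $v\in\Omega$. Since $P(0+)=0$, inequality (3) gives $0<P\le W(\gamma)$. Applying (3) again,

$$
(P^{1/k})'=\frac{P'}{kP^{1-1/k}}\ \ge\ W(v)^{1/k}\longrightarrow W(e)^{1/k}\qquad(s\downarrow0).
$$

Integrating, we get

$$
P(s)\ge(1-o(1))\,s^kW(e).
$$

On the other hand, $|\gamma(s)|\le s$, so homogeneity and the maximality of $e$ give

$$
W(\gamma(s))\le s^kW(e).
$$

Therefore $1\ge\gamma'\cdot v=P/W(\gamma)\ge1-o(1)$. Since $\gamma'$ and $v$ are unit vectors and $v\to e$, it follows that $\gamma'\to e$. ∎

## 3. Leaving the singular set

Call a unit vector $e=T(\theta_*)$ *critical at* $p\in S$ if $W_p(e)\ne0$ and $N(\theta_*)\cdot\nabla W_p(e)=0$. The maximizer $e(p,\Omega)$ is critical. So is $-e(p,\Omega)$, because $W_p$ is even.

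**Lemma 2.** *Let $h$ be continuous near $0$, and let $e$ be critical at $p\in S$. On some interval $[-\delta,\delta]$ there is a $C^2$ solution with $\gamma(0)=p$, $\gamma'(0)=e$ and $\gamma(s)\notin S$ for $s\ne0$. Any solution on a one-sided neighbourhood of $0$ with the same position and tangent at $0$ agrees with it near $0$.*

**Proof.** *The equation.* Let $\nu=N(\theta_*)$. Let $j$ run over the factors of $W_p$, and put

$$
c_j=\frac{a_j\cdot\nu}{a_j\cdot e},\qquad k=\sum m_j,\qquad \beta=\sum m_jc_j^2 .
$$

Criticality means that $\sum m_jc_j=0$. Introduce the unknown $U=(\xi,\zeta,\omega)$ by

$$
\gamma=p+s\big((1+\xi)e+\zeta\nu\big),\qquad\theta=\theta_*+\omega .
$$

For small $U$ and small $s\ne0$, we have $\gamma\notin S$, and (2) is equivalent to

$$
s\xi'=\cos\omega-1-\xi,\qquad s\zeta'=\sin\omega-\zeta,\qquad
s\omega'=\sum m_j\frac{c_j\cos\omega-\sin\omega}{1+\xi+c_j\zeta}+s\,g(s,U).
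$$

Here $g=N(\theta)\cdot\nabla\log(W/W_p)(\gamma)-h(s)$ is continuous, and uniformly Lipschitz in $U$, near $(s,U)=(0,0)$. Separating the linear terms gives

$$
sU'+MU=R(s,U),\qquad
M=\begin{pmatrix}1&0&0\\0&1&-1\\0&\beta&k\end{pmatrix},\tag{4}
$$

where $R(s,U)=Q(U)+(0,0,s\,g(s,U))$, and $Q$ is smooth with $Q(0)=0$ and $DQ(0)=0$.

The lower block of $M$ has trace $1+k>0$ and determinant $k+\beta>0$. So all eigenvalues of $M$ have positive real part. With $t^M=\exp(M\log t)$, it follows that $t^M\to0$ as $t\downarrow0$ and that

$$
K=\int_0^1\|t^M\|\,\frac{dt}{t}<\infty .
$$

Equation (4) says that $(|s|^MU)'=|s|^MR(s,U)/s$. Thus a small continuous function $U$ on an interval containing $0$ solves (4) for $s\neq0$ if and only if

$$
U(s)=(\Phi U)(s):=\int_0^1t^M R\big(ts,U(ts)\big)\,\frac{dt}{t}.
$$

*Existence.* Choose $C>0$ and a small $\rho>0$ such that, for $|s|,|U|\le\rho$, the map $R$ is $\frac1{2K}$-Lipschitz in $U$ and $|R(s,0)|\le C|s|$. On any interval $I$ with $0\in I\subset[-\rho,\rho]$, continuous functions bounded by $\rho$ then satisfy

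$$
\sup_I|\Phi U-\Phi\tilde U|\le\tfrac12\sup_I|U-\tilde U|.\tag{5}
$$

Take $0<\delta\le\rho$ with $2KC\delta\le\rho$. If $|U(s)|\le2KC|s|$ on $[-\delta,\delta]$, then $|R(s,U(s))|\le2C|s|$, and hence $|\Phi U(s)|\le2KC|s|$. So $\Phi$ is a contraction of the closed set

$$
\{U\in C([-\delta,\delta],\mathbb R^3):|U(s)|\le2KC|s|\},
$$

and it has a fixed point $U$ there.

*Regularity.* Since $Q(U(s))=O(s^2)$, the function $r(s)=R(s,U(s))/s$ extends continuously to $s=0$. Therefore so do

$$
\frac{U(s)}{s}=\int_0^1t^Mr(ts)\,dt\qquad\text{and}\qquad U'(s)=r(s)-M\,\frac{U(s)}s .
$$

Thus $U$, and with it $\theta$, is $C^1$. Since $\gamma'=T(\theta)$, the curve $\gamma$ is $C^2$.

*Uniqueness.* Any other solution with the same data is $C^1$, so it defines a continuous $\tilde U$ with $\tilde U(0)=0$. On a short one-sided interval $I$, this function is bounded by $\rho$ and is fixed by $\Phi$. By (5), $\tilde U=U$ on $I$. ∎

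## 4. Proof of the theorem

If $\gamma(s)$ solves (2), then for any $b$ the reversed curve $\gamma(b-s)$ solves (2) with $-h(b-s)$ in place of $h(s)$. So it suffices to work forward from $s_0$.

Inside a chamber $\Omega$, the Picard–Lindelöf theorem gives a unique maximal solution. Suppose that it ends at a finite time $b$. Having unit speed, it has a limit $p=\gamma(b-)$. This point lies in $S$, since otherwise $\theta'$ would be bounded near $b$ and the solution would extend inside $\Omega$. Lemma 1(2), applied to the reversed curve, gives

$$
\gamma'(b-)=-e,\qquad e=e(p,\Omega).
$$

For (a), apply Lemma 2 at time $b$ with the critical direction $-e$. By uniqueness on the left of $b$, the resulting $C^2$ curve extends $\gamma$. By uniqueness on the right, it is the only continuation as a solution.

For (b), Lemma 1(2) shows that any continuation into $\Omega$ must leave $p$ in the direction $+e$. Lemma 2 gives exactly one such curve. It does enter $\Omega$, because $e\in\Omega_p$ and $\Omega$ coincides with $p+\Omega_p$ near $p$.

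In both cases the curve lies in a chamber immediately after time $b$, and we repeat the construction. Let $b_1<b_2<\cdots$ be the successive times at which it meets $S$, and let $\alpha>0$ be the smallest chamber angle. By Lemma 1(1),

$$
\int_{b_i}^{b_{i+1}}|h|\ \ge\ \alpha .
$$

Since $h$ is locally bounded, only finitely many $b_i$ lie in any bounded interval. The curve is therefore defined, and uniquely determined, on all of $[s_0,\infty)$. ∎
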